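\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\dep}[1]{{=}(#1)}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\df}{\mathcal{D}}
\newcommand{\vd}{\vdash_{\df}}
\newcommand{\mA}{\mathfrak{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\To}{\Rightarrow}

\title{Arbitrary consequences in dependence logic:\\ general models and short deductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kontinen and V\"a\"an\"anen gave a system of natural deduction that is complete for the first-order consequences of sentences of dependence logic. We prove that the same system is complete for all sentences with respect to general models, and that it is polynomially equivalent to first-order logic with Skolem axioms. For first-order conclusions this is their theorem with a polynomial bound, where their method can need non-elementary size. For formulas with free variables completeness fails, and one more rule restores both results.
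\end{abstract}

\section{Introduction}

Dependence logic \cite{V} adds to first-order logic the atoms $\dep{\vec x,y}$, which say that $y$ is a function of $\vec x$. Its consequence relation is not even arithmetical. Kontinen and V\"a\"an\"anen \cite{KV} nevertheless found a system $\vd$ of natural deduction such that
\[T\models\psi\iff T\vd\psi\]
whenever $T$ is a set of sentences of dependence logic and $\psi$ is a first-order sentence.

This theorem leaves two things undecided. First, the system also derives sentences that are not first-order. The second open question of \cite{KV} asks for a notion of structure with respect to which it is complete for these.

The second concerns the length of deductions. Consider the sentence
\[\forall x\exists y(\dep{y,x}\wedge y\neq c),\]
which says that the domain is infinite. We can replace the atom by an equation $x=f(y)$ and then argue about $f$ in first-order logic, introducing Skolem functions when convenient. We call such an argument a \emph{Skolem proof}. An explicit system like $\vd$ should not be much less efficient than this detour. But the completeness proof of \cite{KV} passes through first-order approximations of the premises, and we shall see that this can turn a Skolem proof of size $n^{O(1)}$ into a deduction whose size is a tower of about $n$ twos.

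We settle both matters. A \emph{general model} is a model together with a family of admissible functions closed under Skolem functions. A dependence atom holds in it if an admissible function witnesses it. Our main result, Theorem~\ref{main}, says the following.
\begin{enumerate}
\item For arbitrary sentences, $T\vd\psi$ if and only if $\psi$ holds in all general models of $T$. No rule has to be added.
\item Deductions and Skolem proofs can be transformed into each other with a polynomial increase in size.
\item Both statements extend to formulas with free variables when the transitivity of dependence is added as a rule. Without this rule they do not (Example~\ref{trans}).
\end{enumerate}
For first-order $\psi$, general models give the usual consequence relation, so the theorem of \cite{KV} is a special case. For arbitrary $\psi$ some change of semantics is unavoidable. We also show that dependence distribution and dependence elimination are both indispensable, which answers the third question of \cite{KV}.

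The difficulty is that a deduction has no name for the function $f$, and cannot negate a formula that speaks about it. A Skolem proof, by contrast, may use lemmas about $f$ of any quantifier complexity. The main step is therefore to derive the existence of a Skolem function for a formula that mentions $f$ (Proposition~\ref{skolem}).

The theorem of \cite{KV} has been carried over to independence logic by Hannula \cite{H}, and, with further rules, to open formulas by Kontinen \cite{K} and to negatable conclusions by Yang \cite{Y}. Kontinen and Yang \cite{KY} gave an effective extension to a richer language, and proved that $\vd$ itself is complete for the first-order consequences of formulas. In these results the conclusions express elementary properties of teams. General models go back to Henkin \cite{He}. The closest work to ours is that of Galliani \cite{G} who, following L\'opez-Escobar \cite{LE}, proved a completeness theorem for independence logic over general models. His models restrict the teams rather than the functions, and his calculus is a different one, whose sequents carry first-order definitions of teams. We know of no earlier bound on the size of deductions in $\vd$.

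Three of our tools are borrowed. The repeated use of dependence elimination comes from \cite{KV}, where it builds on Barwise \cite{B}. The coding of function symbols by dependence atoms is that of Enderton and Walkoe, as presented in \cite{V}. The replacement of quantifiers by terms is Hilbert's $\varepsilon$-method \cite{HB}.

Section 2 defines general models and Skolem proofs, and Section 3 recalls the rules. Sections 4 and 5 prove soundness and completeness. Section 6 contains the lower bound for approximations, the examples on the necessity of rules, and some questions.

\section{Preliminaries}

Fix a vocabulary $\tau$. Constants count as function symbols of arity $0$. Function symbols outside $\tau$ are called \emph{auxiliary}. The formulas of dependence logic $\df$ are built from first-order $\tau$-formulas and atoms $\dep{\vec t,t}$, with $\tau$-terms $\vec t,t$, by $\wedge,\vee,\exists,\forall$. The list $\vec t$ may be empty. (We treat the always true atom $\dep{}$ of \cite{KV} as an abbreviation of $\forall x\,x=x$.) We write $\alpha\to\beta$ for $\neg\alpha\vee\beta$ and $\vec s=\vec t$ for a conjunction of equations. An empty conjunction is omitted when it occurs as a conjunct or an antecedent. A \emph{team} is a set of assignments with a common finite domain.

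\begin{definition}
Let $\mA$ be a model with domain $A$, and $\cF$ a set of finitary operations on $A$ that has members of every arity. We define $(\mA,\cF)\models_X\phi$ as follows.
\begin{enumerate}
\item A first-order formula holds in $X$ if every $s\in X$ satisfies it.
\item $\dep{\vec t,t}$ holds in $X$ if for some $f\in\cF$ every $s\in X$ satisfies $t=f(\vec t)$.
\item $\phi\wedge\psi$ holds in $X$ if both $\phi$ and $\psi$ do.
\item $\phi\vee\psi$ holds in $X$ if $X=Y\cup Z$, where $\phi$ holds in $Y$ and $\psi$ in $Z$.
\item $\exists x\phi$ holds in $X$ if $\phi$ holds in $\{s(F(s)/x):s\in X\}$ for some $F\colon X\to A$.
\item $\forall x\phi$ holds in $X$ if $\phi$ holds in $\{s(a/x):s\in X,\ a\in A\}$.
\end{enumerate}
\end{definition}

If $\cF$ consists of all operations, this is the usual semantics, whose consequence relation we denote by $\models$.

\begin{definition}
Let $\alpha(\vec z,y)$ be a first-order formula with free variables among $\vec z,y$. The \emph{Skolem axiom} for $\alpha$ and $g$ is
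\[\forall\vec z\,\forall y\,(\alpha(\vec z,y)\to\alpha(\vec z,g(\vec z))).\]
The pair $(\mA,\cF)$ is a \emph{general model} if for every such $\alpha$, possibly containing names of members of $A$ and of $\cF$, some $g\in\cF$ satisfies the Skolem axiom. We write $T\models_g\psi$ if in every general model every team satisfying $T$ satisfies $\psi$. As in \cite{KV}, $T$ has only finitely many free variables.
\end{definition}

A \emph{labelling} $\ell$ of $\phi$ attaches a function, or a function symbol, $f$ to each occurrence of an atom $\dep{\vec t,t}$. Replacing each occurrence by $t=f(\vec t)$ gives a first-order formula $\phi^\ell$.

\begin{lemma}\label{label}
$(\mA,\cF)\models_X\phi$ if and only if there is a labelling $\ell$ by members of $\cF$ such that every $s\in X$ satisfies $\phi^\ell$.
\end{lemma}

\begin{proof}
Induction on $\phi$. From left to right, combine the labellings of the immediate subformulas. From right to left, for $\vee$ split $X$ according to which disjunct of $\phi^\ell$ holds, and for $\exists$ choose a witness for each assignment. The other cases are immediate.
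\end{proof}

\begin{corollary}\label{fo}
If $\psi$ is first-order, then $T\models_g\psi$ if and only if $T\models\psi$.
\end{corollary}

\begin{proof}
The family of all operations gives a general model. Enlarging $\cF$ preserves the satisfaction of $T$ and does not affect $\psi$.
\end{proof}

For first-order logic we fix a usual Hilbert calculus. Its axioms are the instances of a complete finite set of propositional schemata, the identity axioms (reflexivity, and congruence for each symbol including $=$), and $\alpha(t/x)\to\exists x\alpha$ and $\forall x\alpha\to\alpha(t/x)$. Its rules are modus ponens and, for $x$ not free in $\beta$, the steps from $\alpha\to\beta$ to $\exists x\alpha\to\beta$ and from $\beta\to\alpha$ to $\beta\to\forall x\alpha$.

\begin{definition}
Label all occurrences of dependence atoms in $T$ by distinct auxiliary symbols, and write $\phi^\circ$ for the resulting translation of $\phi\in T$. A \emph{Skolem proof of $\psi$ from $T$} is a first-order proof of a formula
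\[\phi_1^\circ\wedge\dots\wedge\phi_k^\circ\to\psi^\ell\qquad(\phi_1,\dots,\phi_k\in T)\]
from the Skolem axioms for pairs $(\alpha_1,g_1),\dots,(\alpha_r,g_r)$. Here the $g_i$ are further distinct auxiliary symbols, $g_i$ does not occur in $\alpha_1,\dots,\alpha_i$, and $\ell$ is any labelling by auxiliary symbols. Every symbol of the proof outside $\tau$ must occur in some $\phi_j^\circ$ or be one of the $g_i$.
\end{definition}

In particular, if $\psi$ is first-order, an ordinary proof of $\phi^\circ\to\psi$ is a Skolem proof with $r=0$.

\section{The system of natural deduction}

The system $\vd$ of \cite{KV} has the usual introduction and elimination rules for $\wedge,\vee,\neg,\forall,\exists$, with two restrictions. The rules for $\neg$ apply only to first-order formulas, and the conclusion of $\vee$E must be first-order. Its other rules are rules 1--9 below, numbered as in \cite{KV}.

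\begin{definition}\ 
\begin{enumerate}
\item From $A\vee B$ and a deduction of $C$ infer $A\vee C$, discharging the assumption $B$ in that deduction.
\item Commutativity and associativity of $\vee$.
\item From $\forall xA\vee B$ infer $\forall x(A\vee B)$, if $x$ is not free in $B$.
\item The same with $\exists$ in place of $\forall$.
\item From $\dep{t_1,\dots,t_n}$ infer $\exists z(\dep{t_1,\dots,z,\dots,t_n}\wedge z=t_i)$, where the new variable $z$ replaces $t_i$.
\item \emph{Dependence distribution.} From
\[\exists y_1\dots y_n\Big(\bigwedge_{j\le n}\dep{\vec z_j,y_j}\wedge C\Big)\vee\exists y_{n+1}\dots y_{m}\Big(\bigwedge_{n<j\le m}\dep{\vec z_j,y_j}\wedge D\Big)\]
infer $\exists y_1\dots y_m(\bigwedge_{j\le m}\dep{\vec z_j,y_j}\wedge(C\vee D))$. Here $C,D$ are quantifier-free and first-order, and the variables bound in one disjunct do not occur in the other. As in the applications in \cite{KV}, either block may be empty, and $\vec z_j$ contains no $y_i$ with $i\ge j$.
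\item \emph{Dependence introduction.} From $\exists x\forall yA$ infer $\forall y\exists x(\dep{\vec z,x}\wedge A)$, where $\vec z$ lists the free variables of the premise.
\item \emph{Dependence elimination.} From $\forall\vec x\exists\vec y(\bigwedge_{j\in J}\dep{\vec w_j,y_j}\wedge B)$ infer
\[\forall\vec x\exists\vec y\Big(B\wedge\forall\vec x'\exists\vec y'\big(B'\wedge\bigwedge_j(\vec w_j=\vec w'_j\to y_j=y'_j)\big)\Big).\]
Primes indicate the replacement of $\vec x,\vec y$ by new variables. The variables of $\vec w_j$ are among $\vec x,y_1,\dots,y_{j-1}$, and $\vec w_j$ is $\vec x$ for $j\notin J$. As in \cite[Section 5.3]{KV}, $B$ may contain dependence atoms and further free variables.
\item \emph{Identity.} Infer $t=t$. From $t=t'$ and $A(t/x)$ infer $A(t'/x)$.
\end{enumerate}
The system $\vd^+$ has in addition a form of Armstrong's transitivity rule \cite{A}.
\begin{enumerate}
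\item[10.] From $\dep{\vec t,s_1},\dots,\dep{\vec t,s_k}$ and $\dep{s_1,\dots,s_k,t}$ infer $\dep{\vec t,t}$, where $k\ge0$.
\end{enumerate}
\end{definition}

The identity axioms are not written out in \cite{KV}. Rule 9 is the usual reading, in which $A$ is any formula of the logic, for instance a dependence atom.

The \emph{size} of a proof or a deduction tree is its number of symbols. A proof or deduction is \emph{short} if its size is bounded by a fixed polynomial in the size of the objects given in the statement at hand. We write $A\To B$ if $B$ has a short deduction from $A$. Rule 10 is used only where we say so.

Two facts will be used silently. First, a formula $A$ that has been derived once can be used many times: infer $\exists zA$ with $z$ new, and apply $\exists$E. So when deductions are composed their sizes add up, apart from a few copies of the formulas involved. Second, a deduction of $B$ from $A$ lets us replace $A$ by $B$ inside any context built with $\wedge,\vee,\exists,\forall$, at a polynomial additional cost. For $\vee$ this uses rule 1 and commutativity. In particular, bound variables can be renamed, and we keep them apart from all other variables in use.

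\begin{lemma}\label{basic}\ 
\begin{enumerate}
\item[(a)] $\exists yA\To\exists y(\dep{\vec z,y}\wedge A)$, if $\vec z$ is a list of distinct variables other than $y$ that includes the free variables of $\exists yA$.
\item[(b)] $\dep{\vec t,t}\To\forall\vec u\exists v(\dep{\vec u,v}\wedge(\vec u=\vec t\to t=v))$, with $\vec u,v$ new.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Derive $\exists y\forall u(A\wedge\vec z=\vec z)$ with $u$ new, and apply rule 7 and $\forall$E.

(b) If $\vec t$ is empty, use $\exists$I. Otherwise start from $\neg\,\vec u=\vec t\vee\vec u=\vec t$. By rules 1 and 9 we may replace the second disjunct by $\dep{\vec u,t}$, and hence by $\exists v(\dep{\vec u,v}\wedge t=v)$. Apply rule 6 and $\forall$I.
\end{proof}

\section{The Soundness Theorem}

\begin{proposition}\label{sound}
Every deduction of $\psi$ from $T$ in $\vd^+$ can be transformed into a short Skolem proof of $\psi$ from $T$. If such a Skolem proof exists, then $T\models_g\psi$.
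\end{proposition}

\begin{proof}
We label the formulas of the deduction, treating the subdeduction of a major premise before those of the minor premises. An undischarged assumption $\phi$ is labelled as in $\phi^\circ$. An assumption discharged by $\exists$E, $\vee$E or rule 1 inherits its labels from the major premise. An atom of a conclusion that comes from a premise keeps its label. This includes the unnested atom of rule 5 and both copies of $B$ in rule 8. No conflict arises in $\vee$E, because its conclusion has no dependence atoms. Every other atom gets a new symbol with a Skolem axiom, for the following formula.
\begin{itemize}
\item For an atom introduced by $\vee$I, the formula $y=y$.
\item For the new atom of rule 7, the labelled formula $\forall yA$, with $x$ as the variable to be witnessed.
\item For the conclusion of rule 10, the formula $y=f(f_1(\vec z),\dots,f_k(\vec z))$, where $f_1,\dots,f_k,f$ label the premises.
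\end{itemize}

Now replace all atoms by equations. The introduction and elimination rules, and rules 1--5 and 9, become simple first-order inferences. Rules 7 and 10 follow from their Skolem axioms. In rule 6 the missing witnesses are defined one after another by $y_j=f_j(\vec z_j)$. In rule 8, given $\vec x$, choose $\vec y$ by the premise. Given $\vec x'$, take $\vec y'=\vec y$ if $\vec x'=\vec x$, and otherwise choose $\vec y'$ by the premise. The implications with $j\notin J$ hold by this choice, and the others because $y_j=f_j(\vec w_j)$ and $y'_j=f_j(\vec w'_j)$.

All these derivations are short. Skolem axioms are sentences, so the conditions on eigenvariables are kept. Writing each node as an implication from its open assumptions, we obtain a short proof in the Hilbert calculus.

For the second claim, let $X$ satisfy $T$ in a general model. Interpret the labels of $\phi_1^\circ,\dots,\phi_k^\circ$ in $\cF$ by Lemma~\ref{label}, and then choose $g_1,\dots,g_r$ in $\cF$, in this order, so that their axioms hold. Every $s\in X$ then satisfies $\psi^\ell$, so $X$ satisfies $\psi$ by Lemma~\ref{label}.
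\end{proof}

\section{The Completeness Theorem}

\subsection{The roadmap for the proof}

\begin{enumerate}
\item A compactness argument turns $T\models_g\psi$ into a Skolem proof.
\item We show how a deduction can use the values, at finitely many points, of the functions hidden in a formula in normal form.
\item For a finite set $\Theta$ of quantifier-free formulas we define a normal form $N_\Theta$, which says that there are functions satisfying $\Theta$ identically. Quantifier-free reasoning from $\Theta$ to $\Theta'$ gives $N_\Theta\To N_{\Theta'}$.
\item From the premises we derive a first formula $N_\Theta$.
\item We show that a quantifier-free Skolem axiom can be added to $\Theta$.
\item With these axioms we remove the quantifiers from the Skolem proof, follow it to its end, and recover $\psi$.
\end{enumerate}
After each step we return to a formula $N_\Theta$, whose size depends on $\Theta$ and not on how it was derived. This keeps the total size polynomial.

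\subsection{From general models to Skolem proofs}

\begin{proposition}\label{henkin}
If $T\models_g\psi$, then $\psi$ has a Skolem proof from $T$.
\end{proposition}

\begin{proof}
Suppose it has none. Starting from $\tau$ and the labels of $T$, form in $\omega$ steps a vocabulary $\tau'$ and a set $\Sigma$ of Skolem axioms in which each $\tau'$-formula $\alpha(\vec z,y)$ has its own new symbol. Let $\vec p$ list the free variables of $T\cup\{\psi\}$. Consider the sentences
\[\delta_{\phi,\ell}:=\exists\vec a\,\forall\vec p\,(\phi^\circ\to\psi^\ell),\]
where $\phi$ is a conjunction of finitely many members of $T$, and $\ell$ labels $\psi$ by functions $\vec z\mapsto u(\vec z,\vec a)$ given by $\tau'$-terms $u$.

We claim that $\Sigma$ is consistent with the negations of all these sentences. Otherwise $\Sigma$ proves $\delta_{\phi,\ell_1}\vee\dots\vee\delta_{\phi,\ell_m}$ for some $\phi$ and $\ell_1,\dots,\ell_m$. In each disjunct, $\Sigma$ provides closed terms as witnesses for $\vec a$. For each atom of $\psi$, take its label in $\ell_i$, with these terms for $\vec a$, where $i$ is least such that $\delta_{\phi,\ell_i}$ holds. This function is defined by a $\tau'$-formula, so $\Sigma$ proves it equal to a Skolem symbol. These symbols form a labelling $\ell$ such that $\Sigma$ proves $\phi^\circ\to\psi^\ell$. After adding to $\phi$ the members of $T$ whose labels are involved, we have a Skolem proof. This contradiction proves the claim.

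Take an $\omega$-saturated model of $\Sigma$ and all $\neg\delta_{\phi,\ell}$. Let $\mA$ be its $\tau$-reduct and $\cF$ the set of functions given by $\tau'$-terms with parameters from $A$. Then $(\mA,\cF)$ is a general model. Let $X$ consist of the assignments to $\vec p$ that satisfy $\phi^\circ$ for all $\phi\in T$. For each labelling $\ell$ of $\psi$ by members of $\cF$, the set $\{\phi^\circ:\phi\in T\}\cup\{\neg\psi^\ell\}$ is finitely satisfiable in the model, hence realized. By Lemma~\ref{label}, $X$ satisfies $T$ but not $\psi$.
\end{proof}

\subsection{Using the values of hidden functions}

From now on we fix a finite list $\vec p$ of variables, the \emph{parameters}. They will be the free variables of the premises and the conclusion. We never bind them or substitute for them. In the case of sentences there are none.

An \emph{open formula} is a quantifier-free first-order formula, possibly with auxiliary symbols. Let $\Theta$ be a set of open formulas. A \emph{plain proof} from $\Theta$ is a sequence of open formulas, each of which is a propositional axiom, an identity axiom or a substitution instance of a member of $\Theta$, or follows by modus ponens. An \emph{open proof} may also substitute terms for variables in an earlier line. In measuring open formulas and proofs we let equal terms be shared, so that each distinct term is stored once, as a symbol with pointers to its arguments. Formulas of $\df$ are always written out in full.

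\begin{definition}
A \emph{normal form} is a formula of $\df$ of the shape
\[N=\forall\vec x\,\exists v_1\dots v_n\Big(\bigwedge_j\dep{\vec w_j,v_j}\wedge\theta\Big),\]
together with distinct auxiliary symbols $f_1,\dots,f_n$. Here $\theta$ is an open $\tau$-formula, only parameters are free in $N$, and each $\vec w_j$ is a list of distinct variables from $\vec x$. We may assume that $\vec x$ is not empty. The \emph{matrix} $N^m$ is obtained from $\theta$ by substituting $f_j(\vec w_j)$ for each $v_j$.
\end{definition}

Fix $N$. In this subsection all auxiliary symbols are among the $f_j$. For each \emph{compound} term $e$, that is, each term other than a variable, take a new variable $y_e$. For a variable $x$ let $y_x$ be $x$ itself. For a list $\vec s$ of terms, $y_{\vec s}$ is the corresponding list of variables. If $\gamma$ is open, then $\gamma^\flat$ results from replacing each argument $e$ of an atomic subformula by $y_e$. Put
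\[C_e:=\begin{cases}y_e=h(y_{\vec s})&\text{if }e=h(\vec s)\text{ with }h\in\tau,\\ y_{\vec s}=\vec w_j\to y_e=v_j&\text{if }e=f_j(\vec s).\end{cases}\]
The letter $E$ denotes a finite set of compound terms that contains all compound subterms of its members. Define
\begin{align*}
M_E&:=\forall\vec x\,\exists\vec v\Big(\bigwedge_j\dep{\vec w_j,v_j}\wedge\theta\wedge\bigwedge_{e\in E}C_e\Big),\\
\br\gamma&:=\exists(y_e)_{e\in E}\,(\gamma^\flat\wedge M_E),
\end{align*}
where in the second line $E$ is the set of compound subterms of $\gamma$. These are formulas of $\df$. Informally, $\br\gamma$ says that some functions witnessing $N$ make $\gamma$ true throughout the team. Its free variables are variables of $\gamma$ or parameters of $N$.

\begin{lemma}\label{memory}\ 
\begin{enumerate}
\item[(a)] If $E\subseteq E'$, then $M_{E'}\To M_E$ and $M_E\To\exists(y_e)_{e\in E'\setminus E}\,M_{E'}$.
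\item[(b)] If $\gamma$ is an identity axiom or an instance of $N^m$, and its compound subterms are in $E$, then $M_E\To\gamma^\flat$.
\item[(c)] If $e=f_j(\vec s)$ is in $E$, then $M_E\To\dep{y_{\vec s},y_e}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For the first claim, drop conjuncts. For the second, add the terms one at a time, subterms first. If $e=h(\vec s)$ with $h\in\tau$, use $\exists$I with the witness $h(y_{\vec s})$. Let $e=f_j(\vec s)$, and write $M_E$ as $\forall\vec x\exists\vec v\,B$. Repeat the dependence atoms in front of $B$ and apply rule 8. After renaming we have
\[\forall\vec x'\exists\vec v'\Big(B'\wedge\forall\vec x\exists\vec v\big(B\wedge\bigwedge_i(\vec w'_i=\vec w_i\to v'_i=v_i)\big)\Big).\]
Apply $\forall$E with $y_{\vec s}$ for the distinct variables $\vec w'_j$, and then $\exists$E. The second conjunct, without the implications for $i\ne j$, is $M_{E\cup\{e\}}(v'_j/y_e)$. Finish with $\exists$I.

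(b) Let $\gamma$ be $N^m(\vec s/\vec x)$. Instantiate $\vec x$ in $M_E$ by $y_{\vec s}$ and apply $\exists$E. By induction on terms, the conjuncts $C_e$ show that each term of $\theta(y_{\vec s}/\vec x)$ equals $y_e$, where $e$ is the term in the same place in $\gamma$. So we obtain $\gamma^\flat$, which does not contain $\vec v$.

Let $\gamma$ be $\vec s=\vec t\to e=e'$ with $e=f_j(\vec s)$ and $e'=f_j(\vec t)$. Instantiate $\vec w_j$ by $y_{\vec s}$. If $y_{\vec s}=y_{\vec t}$, then $C_e$ and $C_{e'}$ give $y_e=v_j=y_{e'}$. The other identity axioms follow by rule 9 and the equations $y_e=h(y_{\vec s})$.

(c) Instantiate $\vec w_j$ by $y_{\vec s}$. This gives $\dep{y_{\vec s},v_j}$ and $y_e=v_j$. Apply rule 9.
\end{proof}

\begin{lemma}\label{brackets}\ 
\begin{enumerate}
\item[(a)] Given a plain proof of $\gamma\to\delta$ from $N^m$, we have $\br\gamma\To\br\delta$. Given a plain proof of $\delta$ from $N^m$, we have $N\To\br\delta$.
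\item[(b)] $\br{\gamma\vee\delta}\To\br\gamma\vee\br\delta$.
\item[(c)] $\br{\gamma(s/x)}\To\exists x\br\gamma$.
\item[(d)] $\br\gamma\To\gamma$, if $\gamma$ is a $\tau$-formula.
\item[(e)] $\br{t=f_j(\vec t)}\To\dep{\vec t,t}$, if $\vec t,t$ are $\tau$-terms.
\end{enumerate}
In (d) and (e) the terms are counted at their full length.
\end{lemma}

\begin{proof}
In each case we begin by eliminating the quantifiers $\exists y_e$. Note that $N$ is $M_\emptyset$.

(a) By Lemma~\ref{memory}(a), enlarge $E$ to contain all compound terms of the proof. For each line $\lambda$ derive $\lambda^\flat$, using Lemma~\ref{memory}(b) and propositional logic for first-order formulas. This gives $\delta^\flat$. Shrink $E$ and apply $\exists$I.

(b) We have $\gamma^\flat\vee\delta^\flat$ and $M_E$. From $\gamma^\flat$ and $M_E$ we get $\br\gamma$, and likewise for $\delta$. Apply rule 1 to each disjunct.

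(c) Enlarge $E$ to contain the compound subterms of $s$. Use $y_s$ as the witness for $x$ and $y_{e(s/x)}$ as the witness for $y_e$. This substitution turns $\gamma^\flat$ into $(\gamma(s/x))^\flat$ and $C_e$ into $C_{e(s/x)}$.

(d), (e) For $\tau$-terms $e\in E$, the formula $M_E$ gives $y_e=e$. Apply rule 9, and for (e) also Lemma~\ref{memory}(c).
\end{proof}

\subsection{Following an open proof}

Let $\Theta$ be a finite set of open formulas, $E$ its set of compound subterms, and $\vec z$ its variables other than parameters. For each $e=g(\vec s)\in E$ with $g$ auxiliary take new variables $\vec u_e,v_e$. Let $K$ be the conjunction of the formulas
\[\vec u_e=\vec u_{e'}\to v_e=v_{e'},\]
for $e,e'$ beginning with the same auxiliary symbol. Let $L$ be the conjunction of $\vec u_e=y_{\vec s}\wedge y_e=v_e$ for these $e=g(\vec s)$, and of $y_e=h(y_{\vec s})$ for $e=h(\vec s)\in E$ with $h\in\tau$. Put
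\begin{align*}
\theta_\Theta&:=K\wedge\Big(L\to\bigwedge_{\gamma\in\Theta}\gamma^\flat\Big),\\
N_\Theta&:=\forall\vec z\,\forall(y_e)_e\,\forall(\vec u_e)_e\,\exists(v_e)_e\Big(\bigwedge_e\dep{\vec u_e,v_e}\wedge\theta_\Theta\Big).
\end{align*}
To make this a normal form, for each auxiliary $g$ in $\Theta$ we attach $g$ itself to one of the $v_e$ with $e$ beginning with $g$, and new symbols $g_e$ to the others.

\begin{lemma}\label{store}\ 
\begin{enumerate}
\item[(a)] Each instance of a member of $\Theta$ has a short plain proof from $N_\Theta^m$.
\item[(b)] Given plain proofs of the members of $\Theta$ from $N^m$, whose auxiliary symbols belong to $N$, we have $N\To N_\Theta$.
\item[(c)] Given open proofs of the members of $\Theta'$ from $\Theta$, whose auxiliary symbols occur in $\Theta$, we have $N_\Theta\To N_{\Theta'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The conjunct $K$ gives $g_e(\vec t)=g(\vec t)$ for any terms $\vec t$. Substitute $e$ for each $y_e$, and $\vec s$ for $\vec u_e$ when $e=g(\vec s)$. Then $L$ becomes a conjunction of such equations and trivial ones, and $\gamma^\flat$ becomes $\gamma$. For an instance of $\gamma$, substitute throughout this proof.

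(b) Let $\delta$ be the conjunction of $\theta_\Theta$ and the equations $v_e=g(\vec u_e)$, for $e=g(\vec s)$. Substitute $g(\vec u_e)$ for each $v_e$. Then $K$ becomes a conjunction of identity axioms, and $L$ implies $y_e=e$ for all $e\in E$, by induction on $e$. Hence this instance of $\delta$ has a short plain proof from $N^m$. Lemma~\ref{brackets}(a),(c) gives $N\To\exists(v_e)_e\br\delta$, where the bracket is formed with new bound variables. By Lemma~\ref{brackets}(a),(d),(e), from $\br\delta$ we derive $\theta_\Theta$ and every $\dep{\vec u_e,v_e}$. Finish with $\forall$I.

(c) Join the proofs into one, and let $\Theta_i$ consist of $\Theta$ and its first $i$ lines. By (a), each member of $\Theta_{i+1}$ has a short plain proof from $N^m_{\Theta_i}$. So $N_{\Theta_i}\To N_{\Theta_{i+1}}$ by (b). In the same way we pass from the last set to $\Theta'$. Each of these deductions is polynomial in the size of $\Theta$ and the given proofs, and their sizes add up.
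\end{proof}

\subsection{From $\phi$ to a normal form}

A formula of $\df$ is \emph{tidy} if negation is applied only to quantifier-free formulas, and no variable is bound twice or is both bound and free. For tidy $\chi$ we define an open formula $\chi^s$. A quantifier-free first-order formula is left unchanged, the operation commutes with $\wedge$ and $\vee$, and
\[\dep{\vec t,t}^s:=(t=f(\vec t)),\qquad(\forall x\chi)^s:=\chi^s,\qquad(\exists y\chi)^s:=\chi^s(h(\vec z)/y).\]
Here $\vec z$ lists the free variables of $\exists y\chi$. Each occurrence of an atom or an existential quantifier has its own auxiliary symbol, which we are free to choose. With terms shared, the size of $\chi^s$ is polynomial in that of $\chi$.

\begin{lemma}\label{enter}
If $\phi$ is tidy and only parameters are free in it, then $\phi\To N_{\{\phi^s\}}$.
\end{lemma}

\begin{proof}
For the subformulas $\chi$ of $\phi$ define open $\tau$-formulas $\theta_\chi$ by the same recursion, except that
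\[\theta_{\dep{\vec t,t}}:=(\vec u=\vec t\to t=v),\qquad\theta_{\exists y\chi}:=(\vec u=\vec z\to\theta_\chi(v/y)),\]
with new variables $\vec u,v$ each time. We show by induction that
\[\chi\To\forall\vec x\,\forall(\vec u_j)_j\,\exists(v_j)_j\Big(\bigwedge_j\dep{\vec u_j,v_j}\wedge\theta_\chi\Big),\]
where $\vec x$ lists the universally quantified variables of $\chi$, and $\vec u_j,v_j$ are the new variables of $\theta_\chi$.

For a dependence atom this is Lemma~\ref{basic}(b). The quantifier-free first-order case and the case of $\forall$ are immediate. For $\wedge$, eliminate the two prefixes and introduce the joint one. For $\vee$, eliminate the universal quantifiers inside each disjunct, apply rule 6, and then apply $\forall$I.

For $\exists y\chi$, Lemma~\ref{basic}(a) and $\exists$E let us assume $\dep{\vec z,y}$ and $\chi$. Apply Lemma~\ref{basic}(b) to the first and the induction hypothesis to the second, and eliminate both prefixes. We get the required atoms, together with $\vec u=\vec z\to y=v$ and $\theta_\chi$. These two give $\theta_{\exists y\chi}$. Introduce the joint prefix. The result does not contain $y$, as $\exists$E requires.

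For $\chi=\phi$ we have derived a normal form $N$. Attach to each $v_j$ the symbol used at the same place in the definition of $\phi^s$. In $N^m$, working from the outside inwards, substitute for each $\vec u_j$ the terms to which its antecedent equates it. The result is $\phi^s$ with some additional antecedents $\vec s=\vec s$. So $\phi^s$ has a short plain proof from $N^m$, and Lemma~\ref{store}(b) applies.
\end{proof}

We shall apply this lemma to formulas that contain brackets, so we need to know what becomes of these.

\begin{lemma}\label{read}
Let $\br\gamma$, formed from $N$, be a subformula of a tidy formula $\phi$. Let its atoms get the symbols $f'_1,\dots,f'_n$, and let a prime denote the replacement of each $f_j$ by $f'_j$. Write the corresponding part of $\phi^s$ as $\br\gamma^s\sigma$, where the substitution $\sigma$ comes from the existential quantifiers outside the bracket. Let $\beta$ be an open formula without the variables $\vec x$ bound in the bracket. Then $\beta\vee\gamma'\sigma$ and $\beta\vee(N^m)'$ have short open proofs from $\beta\vee\br\gamma^s\sigma$. The same holds without $\beta$.
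\end{lemma}

\begin{proof}
The formula $\br\gamma^s\sigma$ is the conjunction of $\gamma^\flat$, the equations $v_j=f'_j(\vec w_j)$, $\theta$, and the $C_e$, with terms substituted for the $v_j$ and terms $Y_e$ for the $y_e$. For a variable $z$ of $\gamma$, the term $Y_z$ is $z\sigma$. No $Y_e$ contains a variable of $\vec x$, because the $y_e$ are not bound in the scope of $\forall\vec x$.

Using the equations for the $v_j$ we get $(N^m)'$ and, for $e=f_j(\vec s)$,
\[Y_{\vec s}=\vec w_j\to Y_e=f'_j(\vec w_j).\]
Substituting $Y_{\vec s}$ for $\vec w_j$ gives $Y_e=f'_j(Y_{\vec s})$. For $e=h(\vec s)$ with $h\in\tau$ we have $Y_e=h(Y_{\vec s})$ already. By induction $Y_e=e'\sigma$ for all $e$, and $\gamma'\sigma$ follows. The substitutions leave $\beta$ unchanged, so it can be carried along as a disjunct.
\end{proof}

\subsection{Derivation of the Skolem axioms}

We first show that a term can be given a name. This is the only place where rule 10 is applied.

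\begin{lemma}\label{define}
Let $s$ be a term whose auxiliary symbols occur in $\Theta$ and whose variables are among $\vec z$, a list without parameters. Let $g$ be new. Then $N_\Theta\To N_{\Theta\cup\{g(\vec z)=s\}}$, where rule 10 is needed only if there are parameters.
\end{lemma}

\begin{proof}
Form brackets from $N=N_\Theta$. By Lemma~\ref{brackets}, $N\To\br{s=s}\To\exists y\br{y=s}$. We claim that
\[N\To\phi:=\forall\vec z\,\exists y\,(\dep{\vec z,y}\wedge\br{y=s}).\]
If there are no parameters, this follows from Lemma~\ref{basic}(a) and $\forall$I.

Otherwise we derive $\dep{\vec z,y}$ from $\br{y=s}$. Let $t$ be a $\tau$-term in the variables $\vec u$. Lemma~\ref{basic}(a), applied to $\exists v\,v=t$, and rule 9 give $\dep{\vec u,t}$ without assumptions. So we have each $\dep{\vec z,z_i}$ and, by $\forall$I and $\forall$E, all atoms $\dep{\vec t,h(\vec t)}$ with $h\in\tau$. With Lemma~\ref{memory}(c), it follows that $M_E$ gives $\dep{y_{\vec t},y_e}$ for every $e\in E$ with arguments $\vec t$. Rule 10 now gives $\dep{\vec z,y_e}$ by induction on $e$. Since $y=y_s$, the claim follows.

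In forming $\phi^s$, give the first atom the symbol $g$ and the atoms of the bracket the symbols of $N$. Let $Y$ be the term that replaces $y$. From $\phi^s$ we get $Y=g(\vec z)$ and, by Lemma~\ref{read}, $Y=s$ and $N^m$. By Lemma~\ref{store}(a), the members of $\Theta\cup\{g(\vec z)=s\}$ therefore have short open proofs from $\phi^s$. Apply Lemmas~\ref{enter} and~\ref{store}(c).
\end{proof}

\begin{proposition}\label{skolem}
Suppose a constant $c$ occurs in $\Theta$. Let $\alpha(\vec z,y)$ be an open formula whose auxiliary symbols occur in $\Theta$, where $\vec z,y$ are not parameters. Let $g$ be new. Then
\[N_\Theta\To N_{\Theta\cup\{\alpha(\vec z,y)\to\alpha(\vec z,g(\vec z))\}},\]
where rule 10 is needed only if there are parameters.
\end{proposition}

\begin{proof}
The idea is to apply dependence introduction in the part of the team where $\alpha$ holds. This chooses a witness that does not depend on $y$. But it is a witness only for \emph{some} functions, and we must force these to be the ones we started with. We do so by comparing the two at a universally quantified point $\vec a$.

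Let $N=N_\Theta$ have the symbols $f_1,\dots,f_n$. Let $N_0$ be $N$ with $\theta$ replaced by $x_1=x_1$, and write $\br\cdot_0$ for the brackets formed from $N_0$. Clearly $\br\delta\To\br\delta_0$, and the free variables of $\br\delta_0$ are variables of $\delta$.

List as $\vec e$ the arguments of the atomic subformulas of $\alpha$. Then $\alpha=\alpha_0(\vec e/\vec q)$ for an open $\tau$-formula $\alpha_0$ in new variables $\vec q$. Take further new variables $\vec a=\vec a_1\dots\vec a_n$, $\vec b=b_1\dots b_n$ and $\hat y$, and put
\[\rho:=\bigwedge_j b_j=f_j(\vec a_j),\qquad\gamma:=\rho\wedge\vec q=\vec e,\qquad\delta:=\rho\wedge\alpha(\vec z,\hat y).\]

By Lemma~\ref{brackets}(a),(c), $N\To\exists\vec b\,\exists\vec q\,\br\gamma$. The formula $\gamma\to(\neg\alpha_0\vee\delta(y/\hat y))$ has a short plain proof. Hence Lemma~\ref{brackets}(a)--(d) gives
\[\br\gamma\To\neg\alpha_0\vee\exists\hat y\,\br\delta_0.\]
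The free variables of the second disjunct are among $\vec z,\vec a,\vec b$. Applying Lemma~\ref{basic}(a) to that disjunct, and then $\forall$I, we obtain $N\To\phi$, where $\phi$ is
\[\forall\vec z\,\forall y\,\forall\vec a\,\exists\vec b\,\exists\vec q\,\Big(\br\gamma\wedge\big(\neg\alpha_0\vee\exists\hat y(\dep{\vec z,\vec a,\vec b,\hat y}\wedge\br\delta_0)\big)\Big).\]

In forming $\phi^s$, give the first bracket the symbols $f_j$, the second new symbols $f'_j$, and the displayed atom a new symbol $g_0$. Let $\vec B,\vec Q,Y$ be the terms that replace $\vec b,\vec q,\hat y$. We now describe a short open proof from $\phi^s$. Lemma~\ref{read} for the first bracket gives $N^m$, and hence $\Theta$, as well as
\[B_j=f_j(\vec a_j)\quad\text{and}\quad\vec Q=\vec e.\]
For the second bracket, with $\beta=\neg\alpha_0(\vec Q/\vec q)$, it gives
\[\alpha_0(\vec Q/\vec q)\to Y=g_0(\vec z,\vec a,\vec B)\wedge\bigwedge_jB_j=f'_j(\vec a_j)\wedge\alpha'(\vec z,Y).\]
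Together these yield
\begin{align}
\alpha(\vec z,y)&\to f_j(\vec a_j)=f'_j(\vec a_j)\qquad(1\le j\le n),\label{same}\\
\alpha(\vec z,y)&\to\alpha'\big(\vec z,g_0(\vec z,\vec a,f_1(\vec a_1),\dots,f_n(\vec a_n))\big).\label{wit}
\end{align}
The variables $\vec a$ do not occur in the antecedents. Substituting $c$ for all of them in \eqref{wit}, we get $\alpha(\vec z,y)\to\alpha'(\vec z,s)$, where the term $s$ has only the variables $\vec z$. In \eqref{same} we may substitute any terms for $\vec a_j$. By induction on the subterms $e$ of $\alpha$, it follows that $\alpha(\vec z,y)\to e(s/y)=e'(s/y)$. Therefore $\alpha(\vec z,y)\to\alpha(\vec z,s)$.

By Lemmas~\ref{enter} and~\ref{store}(c), $N\To N_{\Theta'}$ for
\[\Theta'=\Theta\cup\{\alpha(\vec z,y)\to\alpha(\vec z,s),\ s=s\}.\]
Add $g(\vec z)=s$ by Lemma~\ref{define}, and apply Lemma~\ref{store}(c) once more.
\end{proof}

\subsection{Back from normal forms}

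\begin{proposition}\label{simulate}
Every Skolem proof of $\psi$ from $T$ can be transformed into a short deduction of $\psi$ from $T$ in $\vd^+$. If $T\cup\{\psi\}$ consists of sentences, rule 10 is not used.
\end{proposition}

\begin{proof}
Let the proof end in $\phi^\circ\to\psi^\ell$, where $\phi$ is the conjunction of the premises used. The parameters are the free variables of $\phi$ and $\psi$. By first-order equivalences and renaming we may assume, at polynomial cost, that $\phi$ and $\psi$ are tidy and bind no parameter. We also add a conjunct $\exists y\,y=y$ to $\phi$, so that a constant occurs in $\phi^s$.

\medskip\noindent\emph{Step 1: removing the quantifiers.} For each subformula $\alpha$ of a formula of the proof or of its Skolem axioms, we define an open formula $\alpha^*$. The operation fixes atomic formulas and commutes with connectives, and
\[(Qy\,\alpha)^*:=\alpha^*(g_{Qy\alpha}(\vec z)/y)\qquad(Q\in\{\exists,\forall\}).\]
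Here $\vec z$ lists the free variables of $Qy\,\alpha$, and $g_{Qy\alpha}$ is a new symbol. Each symbol of $\alpha$ accounts for at most one term of $\alpha^*$, so $\alpha^*$ has polynomial size. Let $\Delta$ consist of the formulas
\[\alpha^*\to(\exists y\,\alpha)^*,\qquad\neg\alpha^*\to\neg(\forall y\,\alpha)^*,\qquad\alpha_i^*\to\alpha_i^*(g_i(\vec z)/y),\]
for these quantified subformulas and for the pairs $(\alpha_i,g_i)$ of the Skolem proof. Each has the shape treated in Proposition~\ref{skolem}. Order $\Delta$ as follows. For $i=1,\dots,r$, list the axioms not yet listed for subformulas of $\alpha_i$, innermost first, and then the axiom for $g_i$. Then list the rest, innermost first. In this order each axiom introduces a new symbol, and its other auxiliary symbols are earlier ones or labels of $\phi^\circ$.

In Steps 1--3 we treat the parameters as ordinary variables. This is harmless, because the proofs constructed there use no hypotheses other than $\Delta$. At the end we rename the parameters throughout these proofs and $\Delta$, and substitute them back in the last lines.

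\medskip\noindent\emph{Step 2: $(\phi^\circ)^*\to(\psi^\ell)^*$ has a short open proof from $\Delta$.} If $\alpha$ and $\alpha(t/x)$ are both among our subformulas, and $t$ is free for $x$, there is a short open proof of
\begin{equation}\label{subst}
(\alpha(t/x))^*\leftrightarrow\alpha^*(t/x).
\end{equation}
We see this by induction on $\alpha$. Only the case $\alpha=Qy\,\beta$ with $x$ free in $\alpha$ needs an argument. Put $\beta_1=(\beta(t/x))^*$ and $\beta_2=\beta^*(t/x)$, so that $\beta_1\leftrightarrow\beta_2$ is already proved. The two sides of \eqref{subst} are $\beta_1(u_1/y)$ and $\beta_2(u_2/y)$, for terms $u_1,u_2$ without $y$. If $Q=\exists$, then $\Delta$ gives $\beta_i\to\beta_i(u_i/y)$ for $i=1,2$. Hence $\beta_1\to\beta_2(u_2/y)$. Substituting $u_1$ for $y$ gives one direction, and the other is symmetric. If $Q=\forall$, argue with the negations.

Now apply $*$ to every line of the Skolem proof. Propositional axioms, identity axioms and modus ponens are preserved. The quantifier axioms and the Skolem axioms follow from $\Delta$ by \eqref{subst} and substitution. The two quantifier rules become substitutions.

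\medskip\noindent\emph{Step 3: $\phi^s\sigma\to(\phi^\circ)^*$ has a short open proof from $\Delta$, for a substitution $\sigma$ of terms for the universally quantified variables of $\phi$.} Here $\phi^s$ is formed with the labels of $\phi^\circ$. We prove the same for all subformulas of $\phi$, by induction. The quantifier-free case is trivial, and for $\wedge$ and $\vee$ the two substitutions concern disjoint sets of variables. For $\forall x\chi$, substitute $g_{\forall x\chi^\circ}(\vec z)$ for $x$ in the implication for $\chi$. For $\exists y\chi$, substitute the term $h(\vec z)$ used in $(\exists y\chi)^s$ for $y$, and use the axiom for $\exists y\chi^\circ$. Again each symbol of $\phi$ accounts for at most one term of $\phi^s\sigma$.

\medskip\noindent\emph{Step 4: the deduction.} Lemma~\ref{enter} gives $\phi\To N_{\{\phi^s\}}$. Add the members of $\Delta$ one by one, using Proposition~\ref{skolem}. Each application starts from a subset of $\{\phi^s\}\cup\Delta$, so its size is polynomial in that of the Skolem proof. By Steps 2 and 3 and Lemma~\ref{store}(c), we reach $N=N_\Theta$ for
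\[\Theta=\{\phi^s,(\psi^\ell)^*\}\cup\Delta.\]
By Lemmas~\ref{store}(a) and~\ref{brackets}(a), $N\To\br{(\psi^\ell)^*}$. It remains to show that
\[\br{(\chi^\ell)^*}\To\chi\]
for all subformulas $\chi$ of $\psi$. We use induction and the parts of Lemma~\ref{brackets}. For quantifier-free first-order $\chi$ use (d), and for a dependence atom use (e). For $\wedge$ use (a), for $\vee$ use (b) and rule 1, and for $\exists$ use (c). For $\forall x\chi$, the set $\Delta$ gives $(\forall x\chi^\ell)^*\to(\chi^\ell)^*$. So by (a) and the induction hypothesis we derive $\chi$ from $\br{(\forall x\chi^\ell)^*}$. The variable $x$ is not free in this assumption, and $\forall$I applies.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $T\cup\{\psi\}$ be a set of formulas of dependence logic with finitely many free variables. The following are equivalent:
\begin{description}
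\item[(I)] $T\models_g\psi$.
\item[(II)] $\psi$ has a Skolem proof from $T$.
\item[(III)] $T\vd^+\psi$.
\end{description}
If $T\cup\{\psi\}$ consists of sentences, they are also equivalent to
\begin{description}
\item[(IV)] $T\vd\psi$.
\end{description}
If $\psi$ is first-order, they are also equivalent to $T\models\psi$.

Moreover, there is a polynomial $P$, independent of $\tau$, $T$ and $\psi$, with the following property. A Skolem proof of size $n$ gives a deduction of size at most $P(n)$, which is in $\vd$ in the case of sentences. Conversely, a deduction of size $n$ gives a Skolem proof of size at most $P(n)$.
\end{theorem}

\begin{proof}
(I) implies (II) by Proposition~\ref{henkin}. (II) implies (III), and for sentences (IV), by Proposition~\ref{simulate}. Trivially (IV) implies (III). By Proposition~\ref{sound}, (III) implies (II) and (II) implies (I). The bounds come from Propositions~\ref{sound} and~\ref{simulate}, and the claim about first-order $\psi$ is Corollary~\ref{fo}.
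\end{proof}

\section{Examples and open questions}

\begin{example}
The polynomial bound cannot be obtained from approximations. We adapt the well-known examples of Statman \cite{S} and Orevkov \cite{O}. Take constants $0,c$ and a binary function symbol $r$, and write $Sx$ for $r(0,x)$. Let $\phi$ be
\begin{align*}
\forall x\forall x'\exists v\exists v'\big(&\dep{x,v}\wedge\dep{x',v'}\wedge r(Sx,x')=r(x,r(x,x'))\\
&\wedge((x'=x\vee x'=Sx)\to v=v')\wedge((x=0\wedge x'=c)\to v\ne v')\big).
\end{align*}
Put $t_0=0$ and $t_{n+1}=r(t_n,0)$.

The sentence $t_n\ne c$ has a Skolem proof from $\phi$ of size $n^{O(1)}$. Indeed, $\phi^\circ$ gives a function $f$ with $f(Sx)=f(x)$ and $f(0)\neq f(c)$. Let $J_0(x)$ be $f(x)=f(0)$. Since $0\ne c$, a Skolem axiom provides a symbol $g_{i+1}$ such that the formula $J_{i+1}(x):=(g_{i+1}(x)=0)$ is equivalent to
\[\forall y\,(J_i(y)\to J_i(r(x,y))).\]
If $J_i$ is closed under $S$, then $J_{i+1}(0)$ holds. The equation for $r$ shows that $J_{i+1}$ is closed under $S$. So every $J_i$ contains $0$, and $J_{i+1}(x)$ implies $J_i(r(x,0))$. From $J_n(t_0)$ we reach $J_0(t_n)$ in $n$ steps, whence $t_n\ne c$. By Theorem~\ref{main}, there are deductions of $t_n\neq c$ from $\phi$ in $\vd$ of size $n^{O(1)}$.

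The method of \cite{KV} instead derives approximations $\Phi^k$ of $\phi$ and continues in first-order logic. Here $\Phi^k$ says that a player can answer $k$ successive pairs $x,x'$ by pairs $v,v'$ that satisfy the first-order conjuncts and respect the two dependencies. In $\mathbb N$ let $r(x,y)=2^x+y$. Then $t_n$ has the value $e_n$, where $e_0=0$ and $e_{n+1}=2^{e_n}$. Let $c=e_n$ with $n\ge1$.

The player keeps an interval $[a,b]$, initially $[0,c]$. She answers $0$ for numbers $\le a$ and $1$ for numbers $\ge b$. When asked about a number inside the interval, she first moves the nearer endpoint to it. After $k$ rounds $b-a\ge c/4^k$. As long as this is at least $2$, consecutive numbers have received equal answers. So if $2k<e_{n-1}$, this model satisfies $\Phi^1,\dots,\Phi^k$ and $t_n=c$. The method therefore needs some $\Phi^k$ with $k\ge e_{n-1}/2$, which is not bounded by any elementary function of $n$.
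\end{example}

\begin{example}\label{trans}
Condition (IV) cannot be extended to formulas. In the empty vocabulary,
\[\dep x,\ \dep{x,y}\not\vd\dep y,\]
although this is an instance of rule 10. Let $C$ be an infinite proper subset of a set $A$. Let $\cF$ consist of the constants in $C$ and all operations on $A$ of positive arity.

We label a deduction in $\vd$ by members of $\cF$ as in the proof of Proposition~\ref{sound}, so that every inference preserves satisfaction. The only obstacle is rule 7 with $\vec z$ empty. Its premise is then a sentence. If the labelled premise is false, any labelling of the conclusion will do. Suppose it is true, with witness $a$. Choose a permutation $\pi$ of $A$ that fixes the finitely many constants among its labels and has $\pi(a)\in C$. Conjugate the labels by $\pi$, and label the new atom by $\pi(a)$. This makes the conclusion true.

By Lemma~\ref{label}, $\vd$ is thus sound for $(A,\cF)$. But a team with a single assignment, in which $x\in C$ and $y\notin C$, satisfies the two premises and not the conclusion.
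\end{example}

\begin{example}
Section 5 never uses rules 3, 4, 5 or the associativity of $\vee$, so Theorem~\ref{main} holds without them. Rules 6 and 8, however, are needed even for first-order conclusions. Each of the sentences
\[\forall x\exists y(\dep{y,x}\wedge y\ne c),\qquad\forall x\exists y((\dep{y,x}\vee x\ne x)\wedge y\neq c)\]
implies that there are at least three elements.

If all dependence atoms are read as true, every rule except rule 8 is classically valid, and the first sentence holds in a model with two elements. So rule 8 is needed.

Next change the usual semantics by letting $A\vee B$ hold in $X$ when each singleton subteam satisfies $A$ or $B$. First-order formulas keep their meaning. By the usual inductions, satisfaction is still downward closed, depends only on the free variables, and respects substitution of terms. The rules for $\vee$, other than rule 6, are checked one assignment at a time. The soundness arguments of \cite[Section 4]{KV} for the remaining rules use only the properties just listed, and rule 10 is unaffected. The second sentence now holds in a model with two elements. So rule 6 is needed.
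\end{example}

Two questions remain.
\begin{enumerate}
\item We have made no attempt to keep the degree of $P$ low. What is the least possible degree?
\item Does Hannula's system \cite{H} for independence logic satisfy an analogue of Theorem~\ref{main}? Our proof relies on $\forall$E and on side assumptions in rule 1, both of which depend on downward closure.
\end{enumerate}

\end{document}
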